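\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]

\newcommand{\tr}{\mathrm{trace}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Proof}{\textit{Proof.} }
\newcommand{\QED}{\hfill Q.E.D.\medskip}

\title{A power saving in the Weyl law\\ for almost every Toeplitz operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The eigenvalues of a positive first order Toeplitz operator on a compact contact manifold of dimension $2d+1$ obey a Weyl law with remainder $O(\lambda^d)$, by a theorem of Boutet de Monvel and Guillemin (\cite{bg}, Theorem 13.1). On the circle bundle of a positive line bundle, Paoletti \cite{p1} proved the local form of this law: the spectral function has the expected leading term at every point, with the same remainder.

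Later work has dealt with smoothed spectral functions and with the second term. Local trace formulae are given in \cite{p2}, and expansions for smooth functions of a Toeplitz operator on a CR manifold in \cite{hhms}, \cite{chh}. Pointwise two-term laws, with no rate in the remainder, were obtained by Zelditch and Zhou \cite{zz} on K\"ahler manifolds and by Zelditch \cite{z} on Grauert tubes, along the lines of \cite{dg}, \cite{sv}. For typical operators, the best estimate known to us concerns the Laplacian. Canzani and Galkowski \cite{cg} gain a factor $(\log\lambda)^{-1/\Omega}$, with $\Omega>1$, for a predominant metric of class $\C^\nu$. They also record the long-standing expectation that the typical gain is a power of $\lambda$.

Our aim is to prove such a power saving for Toeplitz operators. For almost every symbol of class $\C^\nu$, with $\nu$ large, we show that the local Weyl law, integrated against a test function, holds with two terms and remainder $O(\lambda^{d-\delta})$ for all $\delta<d/(2\nu+1)$. The same bound follows for the counting function. For almost every smooth symbol we gain any prescribed factor $\lambda^{o(1)}$. No dynamical hypothesis is made. We also determine the points at which the pointwise remainder can be improved, and this shows why a test function is needed.

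The proof follows the classical flow only for a short time. We add to the symbol independent random bumps of small radius; such perturbations are used for chaotic systems in \cite{iv}, \cite{moy}. The bumps are positive, so moving their coefficients into the complex domain damps the evolution. This forces the averaged propagator to be small at all times away from zero. Continuation in the coupling constants is a classical device for the density of states of random Schr\"odinger operators \cite{ll}, \cite{cfs}. Each bump has little effect on the Riesz means, which therefore concentrate, and the familiar Feynman--Hellmann convexity argument leads from them to the spectral function.

We now fix the notation, following \cite{bg} and \cite{p1}. Let $X$ be the smooth boundary of a relatively compact strictly pseudoconvex domain in a complex manifold, with $\dim X=2d+1\ge3$. Let $\alpha$ be a positive contact form for its CR structure, and set
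$$
d\mu_X=\frac1{2\pi\,d!}\,\alpha\wedge\Big(\frac{d\alpha}2\Big)^{d},\qquad
\Sigma=\{(x,r\alpha_x):x\in X,\ r>0\}.
$$
The circle bundles of \cite{p1} are a special case, with the same normalization. Let $\Pi$ be the orthogonal projector of $L^2(X)$ onto the Hardy space $H(X)$.

\begin{defn}
A Toeplitz operator of order $m\in\mathbb Z$ is an operator $T=\Pi P\Pi$ on $H(X)$, with $P$ classical pseudodifferential of order $m$. Its symbol $\sigma_T$ is the restriction to $\Sigma$ of the symbol of $P$, and $\varsigma_T(x)=\sigma_T(x,\alpha_x)$.
\end{defn}

From now on $T$ is self-adjoint of order one, with $\varsigma_T>0$. It has eigenvalues $\lambda_j\to+\infty$ and an orthonormal basis of eigenfunctions $e_j$. Its spectral function and counting function are
$$
\mathcal T(\lambda,x)=\sum_{\lambda_j\le\lambda}|e_j(x)|^2,\qquad
N_T(\lambda)=\int_X\mathcal T(\lambda,x)\,d\mu_X(x).
$$
Let $\Phi_t$ be the Reeb flow of $\alpha/\varsigma_T$. We first describe what holds pointwise for every $T$.

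\begin{thm}\label{thm:point}
Set $a_0=\frac{\pi}{d+1}(\pi\varsigma_T)^{-(d+1)}$. There exists $a_1\in\C^\infty(X)$ such that
$$
\mathcal R_T(\lambda,x)=\mathcal T(\lambda,x)-a_0(x)\,\lambda^{d+1}-a_1(x)\,\lambda^d
$$
is $O(\lambda^d)$ uniformly in $x$, and is $o(\lambda^d)$ at a given $x$ if and only if $x$ is not a periodic point of $\Phi_t$.
\end{thm}

The uniform bound is the main theorem of \cite{p1}. The rest is the counterpart for general $T$ of the laws in \cite{z}, \cite{zz}, and its proof is classical in method. When $d=1$, every Reeb flow has a periodic point \cite{t}, so there is no $T$ at all for which the uniform pointwise bound can be improved. This leads us to average in $x$.

Write $M_a=\Pi a\Pi$ for a function $a$ on $X$. Fix a self-adjoint first order Toeplitz operator $\Lambda\ge1$ with $\varsigma_\Lambda=1$. For a real function $v$ set
$$
Z_v=\tfrac12\,(M_v\Lambda+\Lambda M_v),\qquad T_v=T+Z_v,
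$$
so that $\varsigma_{T_v}=\varsigma_T+v$. For $\nu\in\mathbb N\cup\{\infty\}$, let $\mathcal V^\nu$ be the open set of all $v\in\C^\nu(X,\mathbb R)$ with $\varsigma_T+v>0$. We shall see that $T_v$ is self-adjoint with discrete spectrum as soon as $\nu$ is large. Moreover, its coefficient $a_1$ is a polynomial in $1/\varsigma_{T_v}$ and finitely many derivatives of $v$, with smooth coefficients. Thus $\mathcal R_{T_v}$ makes sense for finite $\nu$ as well. We measure sets of symbols by the notion of prevalence \cite{hsy}.

\begin{defn}
A Borel set $E\subseteq\C^\nu(X,\mathbb R)$ is \textit{shy} if there is a compactly supported probability measure that vanishes on every translate of $E$. A property holds for \textit{almost every} $v\in\mathcal V^\nu$ if it fails only on a shy set.
\end{defn}

Shy sets have empty interior, and a countable union of shy sets is shy. In finite dimensions they are the Lebesgue null sets \cite{hsy}. Our main result is the following.

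\begin{thm}\label{thm:main}
There is an integer $\nu_0$, depending only on $X$, such that the following holds for every $T$.
\begin{enumerate}
\item Let $\nu_0\le\nu<\infty$. For almost every $v\in\mathcal V^\nu$ and every $\delta<d/(2\nu+1)$, there is $C>0$ such that
$$
\Big|\int_X\phi(x)\,\mathcal R_{T_v}(\lambda,x)\,d\mu_X(x)\Big|\le C\,\lambda^{d-\delta}\,\|\phi\|_{\C^{\nu_0}}
$$
for all $\lambda\ge1$ and all $\phi\in\C^{\nu_0}(X)$.
\item Let $\omega\ge1$ be a nondecreasing function with $\log\omega(\lambda)=o(\log\lambda)$. For almost every $v\in\mathcal V^\infty$, the same estimate holds with $\lambda^d/\omega(\lambda)$ in place of $\lambda^{d-\delta}$.
\end{enumerate}
\end{thm}

The words ``almost every'' cannot be omitted. On a circle bundle, the generator of the circle action has integer eigenvalues $k$, with multiplicities of order $k^d$.

Fix a Riemannian metric on $X$. Theorem \ref{thm:main} gives an improved global law, and a local law on shrinking balls which is uniform in the centre.

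\begin{cor}\label{cor}
Let $\Sigma_1\subseteq\Sigma$ be the locus where $\sigma_{T_v}<1$. For $\nu_0\le\nu<\infty$, almost every $v\in\mathcal V^\nu$ and every $\delta<d/(2\nu+1)$,
$$
N_{T_v}(\lambda)=\Big(\frac\lambda{2\pi}\Big)^{d+1}\mathrm{vol}(\Sigma_1)+\lambda^d\int_Xa_1\,d\mu_X+O\big(\lambda^{d-\delta}\big).
$$
Given $\omega$ as above, for almost every $v\in\mathcal V^\infty$ this holds with remainder $O(\lambda^d/\omega(\lambda))$, and furthermore
$$
\frac1{\mu_X(B)}\int_B\mathcal R_{T_v}(\lambda,x)\,d\mu_X(x)=O\Big(\frac{\lambda^d}{\omega(\lambda)}\Big),
$$
uniformly over all balls $B$ of radius between $1/\omega(\lambda)$ and a fixed small constant.
\end{cor}

Two natural statements remain open. We do not know whether a fixed power is saved for almost every smooth symbol, nor whether a power is saved at almost every point without a test function. We do not claim that the exponent $d/(2\nu+1)$ is optimal. Finally, since metrics form a thin set of symbols, Theorem \ref{thm:main} does not itself settle the question for Laplacians.

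\section{Proof of Theorem \ref{thm:point}}

By Lemma 12.1 of \cite{bg}, $T=\Pi Q\Pi$, where $Q$ is a self-adjoint first order classical pseudodifferential operator which commutes with $\Pi$ and has positive symbol $q$. The Hamilton flow of $q$ preserves $\Sigma$ and covers $\Phi_t$. Set
$$
u_x(t)=\sum_je^{it\lambda_j}|e_j(x)|^2=\big(e^{itQ}\Pi\big)(x,x).
$$
Our convention for the Fourier transform is $h(y)=(2\pi)^{-1}\int e^{ity}\,\widehat h(t)\,dt$.

\begin{lem}\label{lem:beam}
The distribution $u_x$ is smooth near every $t$ with $\Phi_t(x)\ne x$. Suppose that $\Phi_\ell(x)=x$, and that $\widehat h$ is smooth, supported close to $\ell$, and equal to $1$ near $\ell$. Then
$$
\sum_jh(\lambda_j-\lambda)\,|e_j(x)|^2=e^{-i\ell\lambda}\big(c_0\lambda^d+c_1\lambda^{d-1}\big)+O\big(\lambda^{d-2}\big)
$$
as $\lambda\to+\infty$, with $c_0\ne0$. For $\ell=0$ this is uniform in $x$, the coefficients are smooth in $x$, and $c_0=(d+1)\,a_0(x)$.
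\end{lem}

\Proof Put $x_t=\Phi_{-t}(x)$. Modulo a smooth function of $(t,y)$,
\begin{equation}\label{eq:beam}
\big(e^{itQ}\Pi\big)(y,x)=\int_0^{+\infty}e^{is\psi_t(y)}\,b_t(y,s)\,ds,\qquad b_t\sim\sum_{j\ge0}s^{d-j}\,b_{t,j}(y),
\end{equation}
where $\psi_t(x_t)=0$, $\Im\psi_t\ge c\,\mathrm{dist}(\cdot,x_t)^2$ and $b_{t,0}(x_t)\ne0$.

Indeed, for $t=0$ this is the theorem of \cite{bs}, with $d\psi_0(x)=\alpha_x$ and $b_{0,0}(x)=\pi^{-d}$. For other $t$ it is the Gaussian beam construction \cite{r}, \cite{ms}. One solves $\partial_t\psi_t=q(y,d\psi_t)$ and the transport equations to infinite order along the bicharacteristic through $(x,\alpha_x)$. The Hessian of $\psi_t$ solves a Riccati equation, which preserves the positivity of its imaginary part, and $b_{t,0}(x_t)$ solves a homogeneous linear equation. The data depend smoothly on $x$. This gives (\ref{eq:beam}) and the first assertion.

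Since $q$ is conserved, $\psi_t(x)=\varsigma_T(x)(t-\ell)+O((t-\ell)^2)$. After rescaling $s$ by $\lambda$, the sum to be estimated becomes
$$
\frac\lambda{2\pi}\iint e^{i\lambda(s\psi_t(x)-t)}\,\widehat h(t)\,b_t(x,\lambda s)\,ds\,dt+O(\lambda^{-\infty}).
$$
Small and large values of $s$ are negligible, by integration by parts in $t$. The only critical point is $(t,s)=(\ell,1/\varsigma_T(x))$, with Hessian determinant $-\varsigma_T(x)^2$. Stationary phase (\cite{h}, Theorem 7.7.5) gives the expansion, with $c_0=b_{\ell,0}(x)\,\varsigma_T(x)^{-d-1}$.
\QED

For small $\tau>0$, choose an even real Schwartz function $\rho$ such that $\widehat\rho=1$ on $[-\tau,\tau]$ and $\supp\,\widehat\rho\subset(-2\tau,2\tau)$. Choose also a Schwartz function $\rho_+\ge0$ with $\rho_+\ge1$ on $[-1,1]$ and $\supp\,\widehat{\rho_+}\subset(-\tau,\tau)$. Thus $\rho_+=\rho_+*\rho$. Define $a_1=c_1/d$, with $c_1$ as in the case $\ell=0$ of the Lemma. Integrating in $\lambda$, we get
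\begin{equation}\label{eq:smooth}
\big(\rho*\mathcal T\big)(\lambda,x)=a_0(x)\lambda^{d+1}+a_1(x)\lambda^d+O\big(\lambda^{d-1/2}\big).
\end{equation}
Convolving $d\mathcal T$ with $\rho_+$ gives $\mathcal T(\lambda+1,x)-\mathcal T(\lambda,x)=O(\lambda^d)$. Hence $\mathcal T-\rho*\mathcal T=O(\lambda^d)$, uniformly in $x$.

Suppose that $x$ is not periodic, so that $u_x$ is smooth away from $0$. If $\widehat h\in\C_0^\infty(\mathbb R)$, then $(h-h*\rho)*d\mathcal T=O(\lambda^{-\infty})$. Taking $h=\rho_+(L\,\cdot)$ with $L\ge1$ gives
$$
\mathcal T(\lambda+1/L,x)-\mathcal T(\lambda,x)\le C\lambda^d/L
$$
for large $\lambda$, with $C$ independent of $L$. With $\rho_L=L\rho(L\,\cdot)$, it follows that $|\mathcal T-\rho_L*\mathcal T|\le C\lambda^d/L$ for large $\lambda$. Moreover $(\rho_L-\rho)*\mathcal T=O(\lambda^{-\infty})$, because $\widehat{\rho_L}-\widehat\rho$ has compact support away from $0$. As $L$ is arbitrary, (\ref{eq:smooth}) implies $\mathcal R_T(\lambda,x)=o(\lambda^d)$.

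Suppose instead that $x$ has a period $\ell>0$, and take $h$ as in Lemma \ref{lem:beam}. All moments of $h$ vanish, so the sum in the Lemma equals $-\int h'(\mu-\lambda)\,\mathcal R_T(\mu,x)\,d\mu$. Since $c_0\ne0$, the remainder is not $o(\lambda^d)$.
\QED

\section{Proof of Theorem \ref{thm:main}}

We first establish a smoothed Weyl law which depends on only finitely many derivatives of the symbol. We then introduce the random perturbation.

Let $n=2d+1$. For $k\in\mathbb Z$, let $H^k$ be the Hardy--Sobolev space with norm $\|\Lambda^ku\|$. We use the following facts from \S1 and \S2 of \cite{bg}. Toeplitz operators are pseudolocal and form a filtered algebra containing the integer powers of $\Lambda$. An operator of order $m$ maps $H^k$ to $H^{k-m}$. The symbol is multiplicative, vanishes exactly when the order drops, and takes commutators to $-i$ times Poisson brackets. In order zero, $\sup|\varsigma_P|\le\|P\|$.

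\begin{lem}\label{lem:calc}
For $m\in\mathbb Z$ there are bidifferential operators $B_{m,j}$, with $B_{m,0}(a,a')=aa'$, such that for all $N$ and $k$ there is $K$ for which
$$
\Big\|M_a\Lambda^mM_{a'}-\sum_{j<N}M_{B_{m,j}(a,a')}\Lambda^{m-j}\Big\|_{H^k\to H^{k+N-m}}\le C\,\|a\|_{\C^K}\|a'\|_{\C^K}.
$$
\end{lem}

\Proof We argue by induction on $N$. The difference $R_N(a,a')$ is a Toeplitz operator of order $m-N$, and we set $B_{m,N}=\varsigma_{R_N}$. Suppose that the $B_{m,j}$ with $j<N$ are continuous on $\C^\infty\times\C^\infty$. Then so are the matrix elements of $R_N$ between eigenfunctions of $\Lambda$. By the closed graph theorem, $R_N$ is separately continuous with values in the bounded operators $H^k\to H^{k+N-m}$. On Fr\'echet spaces this implies joint continuity, which is the stated estimate.

Since $\sup|B_{m,N}|\le\|R_N\Lambda^{N-m}\|$, the same argument shows that $B_{m,N}$ is continuous with values in $\C^\infty$. By pseudolocality and induction, it vanishes on any open set where $a$ or $a'$ does. It is therefore bidifferential.
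\QED

By density, the Lemma extends to $a,a'\in\C^K$. Fix $C_0>0$, and call
$$
S=T+Z_v+M_b
$$
\textit{admissible} if $v,b$ are real, $\|v\|_{\C^K},\|b\|_{\C^K}\le C_0$, and $f=\varsigma_T+v\ge1/C_0$. Here $K$ is an integer depending only on $X$, which will be enlarged finitely many times. Constants may depend on $T$ and $C_0$, but not on $S$.

An \textit{expansion} of order $m$ is a finite sum $\sum_{j\ge0}M_{p_j}\Lambda^{m-j}$. Its support is the union of the supports of the $p_j$. We write $P\equiv P'$ if $P-P'$ is bounded from $H^{-J}$ to $H^J$, where $J$ is as large as needed, at the cost of enlarging $K$. By Lemma \ref{lem:calc}, $S$ and all products of expansions are equivalent to expansions. The coefficients of a product are bidifferential in those of the factors, and all bounds involve finitely many derivatives.

In particular, $S-M_{\sqrt f}\Lambda M_{\sqrt f}$ has order $0$, and $\Lambda^k-M_{f^{-k}}S^k$ has order $k-1$ for $1\le k\le J$. Hence $S$ is self-adjoint on $H^1$ and bounded below. For a suitable $C$, and $|k|\le J$,
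\begin{equation}\label{eq:norms}
\|(S+C)^ku\|\asymp\|\Lambda^ku\|.
\end{equation}
Thus $e^{itS}$ is uniformly bounded on these $H^k$. By min-max, $S$ has $O(\lambda^{d+1})$ eigenvalues below $\lambda$. We denote its eigenvalues and eigenfunctions again by $\lambda_j$ and $e_j$.

\begin{lem}\label{lem:macro}
Let $a_0=\frac\pi{d+1}(\pi f)^{-(d+1)}$. There are an integer $K_0$ and a polynomial $a_1$ in $1/f$ and the derivatives of $v,b$, with smooth coefficients, such that the following holds. Set
$$
W_\phi(\mu)=\int_X\phi\,\big(a_0\mu^{d+1}+a_1\mu^d\big)\,d\mu_X.
$$
Then for $\chi\in\C_0^\infty((1/2,2))$ and $\lambda\ge1$,
$$
\tr\big(M_\phi\,\chi(S/\lambda)\big)=\int\chi(\mu/\lambda)\,W_\phi'(\mu)\,d\mu+O\big(\lambda^{d-1}\|\chi\|_{\C^{K_0}}\|\phi\|_{\C^K}\big).
$$
\end{lem}

\Proof For $\chi$ supported in a fixed compact subset of $(0,+\infty)$, put $\chi_\lambda=\chi(\cdot/\lambda)$. Since $\rho$ is even and has integral $1$,
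\begin{equation}\label{eq:conv}
|\chi_\lambda*\rho-\chi_\lambda|(\mu)\le C\lambda^{-2}\,\|\chi\|_{\C^2}\,(1+|\mu|/\lambda)^{-d-2}.
\end{equation}
Applying Lemma \ref{lem:beam} to $\Lambda$, we obtain a smooth function $c$ such that
\begin{equation}\label{eq:Lambda}
\chi_\lambda(\Lambda)(x,x)=\int\chi_\lambda(\mu)\big(\pi^{-d}\mu^d+c(x)\mu^{d-1}\big)d\mu+O\big(\lambda^{d-1}\|\chi\|_{\C^2}\big).
\end{equation}

Let $u$ be a unit eigenfunction of $\Lambda$ with eigenvalue $\mu$, and let $N=d+2$. By Lemma \ref{lem:calc},
$$
SM_au=\sum_{j<N}\mu^{1-j}M_{L_ja}u+O\big(\mu^{1-N}\|a\|_{\C^{K'}}\big)
$$
for some $K'$. Here $L_0a=fa$, and the $L_j$ are differential operators whose coefficients are affine in the derivatives of $v,b$. For bounded nonreal $z$, define functions $w_j$ by
$$
(\mu f-\lambda z)\,w_0=1,\qquad(\mu f-\lambda z)\,w_j=-\mu\sum_{i=1}^jL_iw_{j-i}.
$$
Then $w_j=\sum_lq_{jl}\,\mu^l(\mu f-\lambda z)^{-l-1}$, with $q_{jl}$ polynomial in the derivatives of $v,b$. Since $|\mu f-\lambda z|\ge c\,(\mu+\lambda)|\Im z|$, we have
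$$
(S-\lambda z)\sum_{j<N}\mu^{-j}M_{w_j}u=u+O\big(\mu^{-N}|\Im z|^{-C}\big).
$$
The Helffer--Sj\"ostrand formula (\cite{ds}, Theorem 8.1) now gives
$$
\chi(S/\lambda)\,u=\sum_{j<N}\mu^{-j}M_{\beta_j}u+O\big(\mu^{-N}\|\chi\|_{\C^{K_0}}\big),
$$
where $\beta_j=\sum_l\frac{(-1)^l}{l!}\,q_{jl}\,(\mu/\lambda)^l\chi^{(l)}(\mu f/\lambda)$. In particular, $\beta_0=\chi(\mu f/\lambda)$, and all the $\beta_j$ vanish unless $\mu\asymp\lambda$.

We apply $M_\phi$, take the scalar product with $u$, and sum over an eigenbasis of $\Lambda$. The terms $O(\mu^{-N})$ have a bounded sum, and the terms of relative order $\mu^{-2}$ contribute $O(\lambda^{d-1})$. What remains is
$$
\int_X\sum_u\Big(\phi\beta_0+\mu^{-1}\big(\phi\beta_1+B_{0,1}(\phi,\beta_0)\big)\Big)|u|^2\,d\mu_X.
$$
For each $x$ we evaluate the sum by (\ref{eq:Lambda}), and use
$$
\int(\mu/\lambda)^l\chi^{(l)}(\mu f/\lambda)\,\mu^i\,d\mu=c_{il}\,f^{-i-l-1}\int\chi(\mu/\lambda)\,\mu^i\,d\mu,\qquad c_{i0}=1.
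$$
Finally, integration by parts on $X$ removes the derivatives from $\phi$.
\QED

\begin{lem}\label{lem:unit}
If $\tau$ is small enough, depending on $T$ and $C_0$, then for $\lambda\ge1$
$$
\tr\big(M_\phi\,\rho(\lambda-S)\big)=W'_\phi(\lambda)+O\big(\lambda^{d-3/2}\|\phi\|_{\C^K}\big).
$$
\end{lem}

\Proof We may assume $\|\phi\|_{\C^K}\le1$. Call the left hand side $m(\lambda)$. We first show, for any fixed $j$ and $K$ large enough, that
\begin{equation}\label{eq:der}
m^{(j)}(\lambda)=O\big(\lambda^{d+1-j}\big).
\end{equation}

Let $\Upsilon$ be the Reeb field of $\alpha/f$, and $\Phi_t$ its flow. The commutator $i[S,M_a\Lambda^k]$ has order $k$ and leading coefficient $\Upsilon a+kc\,a$, for a function $c$ determined by $df$. Given an expansion $P$ of order at most $0$, we may therefore solve $\partial_tP(t)\equiv i[S,P(t)]$ order by order, with $P(0)=P$. For $|t|\le1$ this gives
$$
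e^{itS}Pe^{-itS}\equiv P(t),\qquad\supp\,P(t)\subseteq\Phi_{-t}(\supp\,P).
$$

There is $\varrho>0$ such that every ball of radius $3\varrho$ lies in a flow box of $\Upsilon$, with uniformly bounded coordinates. By a partition of unity, we may suppose that $\phi$ is supported in $B(x,\varrho)$. Solving transport equations in the flow box and cutting off, we find an expansion $\Theta$ of order $0$ such that $i[S,\Theta]\equiv I+E$, where $\supp\,E$ misses $B(x,2\varrho)$. Choose $\tau<1/2$ so that $\Phi_t(B(x,\varrho))\subseteq B(x,2\varrho)$ for $|t|\le2\tau$. For such $t$, and $P$ supported in $B(x,\varrho)$,
$$
P\,[e^{itS},\Theta]=\int_0^tP\,e^{it'S}\,i[S,\Theta]\,e^{i(t-t')S}\,dt'\equiv t\,P\,e^{itS}.
$$

Now let $h$ be a derivative of $\rho$, and put
$$
Y=P\,h'(S-\lambda)-iP\,[h(S-\lambda),\Theta].
$$
By the last identity, $\|Yu\|\le C\mu^{-J}$ for a unit eigenfunction $u$ of $\Lambda$ with eigenvalue $\mu$. By (\ref{eq:norms}), we also have $\|Yu\|\le C(\mu/\lambda)^J$. Hence $\|Yu\|\le C\mu^{-J/2}\lambda^{-J/4}$, and for large $J$
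$$
\tr\big(P\,h'(S-\lambda)\big)=\tr\big(i[\Theta,P]\,h(S-\lambda)\big)+O\big(\lambda^{-J/4}\big).
$$
The commutator $[\Theta,P]$ is equivalent to an expansion of order one less than $P$, with no larger support. After $j$ steps we find
$$
m^{(j)}(\lambda)=\tr\big(P_j\,\rho(S-\lambda)\big)+O\big(\lambda^{-J/4}\big),
$$
with $P_j$ of order $-j$. By (\ref{eq:norms}), $|\langle P_je_i,e_i\rangle|\le C(1+|\lambda_i|)^{-j}$, and (\ref{eq:der}) follows.

Next, set $e=m-W_\phi'$. By Lemma \ref{lem:macro} and (\ref{eq:conv}),
$$
\lambda^{-1}\int\chi(\mu/\lambda)\,e(\mu)\,d\mu=O\big(\lambda^{d-2}\|\chi\|_{\C^{K_0}}\big).
$$
Take $\kappa=1/(2K_0+2)$ and $j>\max(d,5K_0+5)$. Let $\chi(y)=\lambda^\kappa\chi_0(\lambda^\kappa(y-1))$, where $\chi_0\in\C_0^\infty((-1/2,1/2))$ has integral $1$ and vanishing moments of orders $1,\dots,j-1$. The right hand side is then $O(\lambda^{d-3/2})$. By Taylor's formula and (\ref{eq:der}), the left hand side is $e(\lambda)+O(\lambda^{d+1-\kappa j})$. Since $\kappa j>5/2$, the Lemma follows.
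\QED

For smooth $v$ and $b=0$, comparison with Lemma \ref{lem:beam} shows that $a_1$ is the coefficient in Theorem \ref{thm:point}. We record two consequences of Lemma \ref{lem:unit}. With $G(y)=\int_{-\infty}^y\rho$, integration in $\lambda$ gives
\begin{equation}\label{eq:G}
\tr\big(M_\phi\,G(\lambda-S)\big)=W_\phi(\lambda)+O\big(\lambda^{d-1/2}\|\phi\|_{\C^K}\big).
\end{equation}
For $\phi\ge0$ and $\mu\in\mathbb R$, convolution with $\rho_+$ gives
\begin{equation}\label{eq:window}
\sum_{|\lambda_j-\mu|\le1}\langle M_\phi e_j,e_j\rangle\le C\big(\langle\mu\rangle^d\|\phi\|_{L^1}+\langle\mu\rangle^{d-1}\|\phi\|_{\C^K}\big),
\end{equation}
where $\langle\mu\rangle=1+|\mu|$.

\medskip

We now introduce the random perturbation. Fix $\epsilon\in(0,1/4)$. For $0<r\le1$, choose a maximal $r$-separated set $\{x_i\}$ in $X$ and a partition of unity $\{\phi_i\}$ with
$$
\phi_i\ge0,\qquad\supp\,\phi_i\subseteq B(x_i,2r),\qquad\|\phi_i\|_{\C^k}\le C_kr^{-k}.
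$$
There are $O(r^{-n})$ indices, and the supports have bounded overlap. Let the $\xi_i$ be independent random variables with density $p(y)=c\exp(-1/(1-y^2))$ on $(-1,1)$. Put $s=r^{-1/2-\epsilon}$ and $K_1=4K+8n$, and suppose that $\lambda$ and $\gamma$ satisfy
\begin{equation}\label{eq:par}
\lambda\ge r^{-K_1},\qquad s\le\lambda\gamma\le2s.
\end{equation}
In the next two Lemmas $r$ is small, and constants may depend on $\epsilon$.

Let $S_0$ be admissible for the constant $C_0/2$, with symbol $f$ and flow $\Phi_t$. Set
$$
w=\gamma\sum_i\xi_i\phi_i,\qquad S_\xi=S_0+Z_w,\qquad\widetilde S_\xi=S_0+\lambda M_{w/f}.
$$
Since $\|w\|_{\C^K}\le C\gamma r^{-K}\le C\lambda^{-1/2}$, the operator $S_\xi$ is admissible. The operator $\widetilde S_\xi$ is a model for $S_\xi$ near the energy $\lambda$, and $\|\widetilde S_\xi-S_0\|\le Cs$. Indeed, Lemma \ref{lem:calc} gives $Z_w=M_{w/f}S_0+O(\|w\|_{\C^K})$, whence
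\begin{equation}\label{eq:model}
\|(S_\xi-\widetilde S_\xi)u\|\le C\gamma\,\big(\|(S_0-\lambda)u\|+r^{-K}\|u\|\big).
\end{equation}

Let $\Gamma=r^{-d-1}\ge s$, and let $P$ now denote the spectral projector of $S_0$ for $[\lambda-\Gamma,\lambda+\Gamma]$. By (\ref{eq:window}), its rank is $O(\Gamma\lambda^d)$. Since $\widetilde S_\xi$ commutes with its own propagator, for all $t$ we have
\begin{equation}\label{eq:energy}
\|(S_0-\lambda)\,e^{it\widetilde S_\xi}P\|\le C\Gamma,\qquad\|\Lambda^{-1}e^{it\widetilde S_\xi}P\|\le C\Gamma/\lambda.
\end{equation}
The second bound follows from the first, from (\ref{eq:norms}), and from writing $\lambda=S_0-(S_0-\lambda)$ in $\lambda(S_0+C)^{-1}$.

The next estimate is the main step. It has no upper restriction on $|t|$.

\begin{lem}\label{lem:key}
For all $|t|\ge\tau$ we have $\big\|\mathbb E\big(e^{it\widetilde S_\xi}\big)P\big\|\le Cr^n$.
\end{lem}

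\Proof We treat $t\ge\tau$. For $t\le-\tau$, one reverses the flow and uses the lower half plane. Since $\sum_lM_{\phi_l}=I$, it suffices to show for each $l$ that
\begin{equation}\label{eq:cell}
\big\|\mathbb E\big(e^{it\widetilde S_\xi}\big)M_{\phi_l}P\big\|\le Cr^{2n}.
\end{equation}
Let $\mathcal I$ be the set of indices $i$ such that $\supp\,\phi_i$ meets the tube
$$
\Omega=\bigcup_{0\le t'\le\tau}\Phi_{-t'}(\supp\,\phi_l).
$$
Then $l\in\mathcal I$ and $\sharp\mathcal I\le C/r$. Put
$$
A=\lambda\gamma\sum_{i\in\mathcal I}M_{\phi_i/f}\ge0,\qquad A'=\lambda\gamma\,M_{1/f}\ge cs.
$$
The support of $A'-A$ misses $\Omega$. Define
$$
S'_\xi=\widetilde S_\xi+\xi_l\,(A'-A),\qquad\Psi(\xi)=e^{i(t-\tau)\widetilde S_\xi}\,e^{i\tau S'_\xi}.
$$

We first compare $\Psi$ with the propagator. Let $\phi^{t'}=\phi_l\circ\Phi_{t'}$, which is supported in $\Omega$ for $0\le t'\le\tau$. By Lemma \ref{lem:calc}, the operators
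$$
M_{\partial_{t'}\phi^{t'}}-i\big[\widetilde S_\xi,M_{\phi^{t'}}\big]\qquad\mbox{and}\qquad(A'-A)\,M_{\phi^{t'}}
$$
both have norm at most $Csr^{-2K}$ from $H^{-1}$ to $H^0$. We differentiate $e^{-it'\widetilde S_\xi}M_{\phi^{t'}}e^{it'\widetilde S_\xi}P$ in $t'$ and use (\ref{eq:energy}), to obtain
$$
e^{it'\widetilde S_\xi}M_{\phi_l}P=M_{\phi^{t'}}\,e^{it'\widetilde S_\xi}P+O\big(sr^{-2K}\Gamma/\lambda\big).
$$
Hence $\|(A'-A)\,e^{it'\widetilde S_\xi}M_{\phi_l}P\|\le Cs^2r^{-2K}\Gamma/\lambda\le C\lambda^{-1/2}$, by (\ref{eq:par}). Duhamel's formula on $[0,\tau]$ gives
\begin{equation}\label{eq:comp}
\big\|\big(e^{it\widetilde S_\xi}-\Psi(\xi)\big)M_{\phi_l}P\big\|\le C\lambda^{-1/2}\le Cr^{2n}.
\end{equation}

We next estimate $\mathbb E\,\Psi$. The perturbations are bounded, so $\Psi$ is an entire function of $\xi$. Let $\mathbf 1$ be the indicator vector of $\mathcal I$. Adding $z\mathbf 1$ to $\xi$ adds $zA$ to $\widetilde S_\xi$ and $zA'$ to $S'_\xi$. Since $A\ge0$ and $A'\ge cs$, for real $\xi$ and $y\ge0$ we have
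$$
\|\Psi(\xi+iy\mathbf 1)\|\le e^{-cs\tau y}.
$$
Let $\partial=\sum_{i\in\mathcal I}\partial/\partial\xi_i$, and for $N\ge1$ set
$$
\Psi_N(\xi)=\frac{(-i)^N}{(N-1)!}\int_0^{+\infty}y^{N-1}\,\Psi(\xi+iy\mathbf 1)\,dy.
$$
Then $\partial^N\Psi_N=\Psi$ and $\|\Psi_N\|\le(cs\tau)^{-N}$. If $\mathbf p$ is the joint density of $\xi$, integration by parts gives
$$
\|\mathbb E\,\Psi\|\le(cs\tau)^{-N}\;\mathbb E\,\big|\partial^N\mathbf p/\mathbf p\big|.
$$

Now $\partial^N\mathbf p/\mathbf p$ is a sum of $(\sharp\mathcal I)^N$ products $\prod_i(p^{(k_i)}/p)(\xi_i)$, with $\sum k_i=N$. Each factor with $k_i>0$ has mean zero and finite variance. Products involving different sets of variables are thus orthogonal, and each set occurs a bounded number of times. The $L^2$-norm of the sum is therefore at most $C_N(\sharp\mathcal I)^{N/2}$. We conclude that
$$
\|\mathbb E\,\Psi\|\le C_N\big(r^{-1/2}/s\big)^N=C_N\,r^{\epsilon N}.
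$$
Taking $N\ge2n/\epsilon$ and using (\ref{eq:comp}), we obtain (\ref{eq:cell}).
\QED

We apply this to the difference between the Riesz mean and its smoothing. Let $y_+=\max(y,0)$, and set
$$
g=y_+-\rho*y_+,\qquad F(S,\lambda)=\tr\,g(\lambda-S).
$$
The function $g$ is even and Lipschitz, and both $g$ and $g'$ decay rapidly. Its Fourier transform $\widehat g=-(1-\widehat\rho\,)/t^2$ is integrable and vanishes on $[-\tau,\tau]$.

\begin{lem}\label{lem:conc}
The probability that $|F(S_\xi,\lambda)|>r^{d-2\epsilon}\lambda^d$ is at most $2\exp(-cr^{-2\epsilon})$.
\end{lem}

\Proof Let $\lambda_j,e_j$ be the spectral data of $S_\xi$. We begin with the mean. By (\ref{eq:model}),
$$
\|(I-P)e_j\|\le\Gamma^{-1}\|(S_0-\lambda)e_j\|\le C\,\Gamma^{-1}\big(|\lambda_j-\lambda|+s\big).
$$
With (\ref{eq:window}), this gives
$$
\big|\tr\big(g(\lambda-S_\xi)(I-P)\big)\big|\le C\lambda^d(s/\Gamma)^2\le Cr^d\lambda^d.
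$$
On the other hand, (\ref{eq:model}), (\ref{eq:energy}) and Duhamel's formula give
$$
\big\|\big(e^{itS_\xi}-e^{it\widetilde S_\xi}\big)P\big\|\le\min\big(2,\,C|t|\lambda^{-1/2}\big).
$$
We integrate against $\widehat g(t)\,e^{-it\lambda}$ and use Lemma \ref{lem:key}. As $P$ has rank $O(\Gamma\lambda^d)$,
$$
\big|\mathbb E\,\tr\big(g(\lambda-S_\xi)P\big)\big|\le C\,\Gamma\lambda^d\big(r^n+\lambda^{-1/2}\log\lambda\big)\le Cr^d\lambda^d.
$$
Thus $|\mathbb E\,F(S_\xi,\lambda)|\le Cr^d\lambda^d$.

We now vary a single coefficient $\xi_i$. The eigenvalues may be labelled analytically in $\xi_i$, with derivatives $\gamma\langle Z_{\phi_i}e_j,e_j\rangle$ (\cite{k}, Chapter VII, \S3). Let $f_\xi=f+w$ be the symbol of $S_\xi$. Since $Z_{\phi_i}=M_{\phi_i/f_\xi}S_\xi+O(r^{-K})$,
$$
|\langle Z_{\phi_i}e_j,e_j\rangle|\le|\lambda_j|\,\langle M_{\phi_i/f_\xi}e_j,e_j\rangle+Cr^{-K}.
$$
By (\ref{eq:window}) and (\ref{eq:par}), the Lipschitz constant of $F$ in $\xi_i$ is at most
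$$
C\gamma\,\big(\lambda^{d+1}r^n+\lambda^dr^{-K}\big)\le Cs\,r^n\lambda^d.
$$
McDiarmid's inequality \cite{mc} states the following. If a function of independent variables changes by at most $c_i$ when the $i$-th variable changes, then it deviates from its mean by more than $y$ with probability at most $2\exp(-2y^2/\sum c_i^2)$. Here
$$
\sum_ic_i^2\le Cs^2r^n\lambda^{2d}=Cr^{2d-2\epsilon}\lambda^{2d},
$$
and we take $y=\frac12r^{d-2\epsilon}\lambda^d$.
\QED

We can now assemble the scales. For each $m\ge1$, let $V_m$ be an independent copy of $w$, built with radius $r=r_m$ and amplitude $\gamma=2^{-m}r_m^{-1/2-\epsilon}$. The radii are chosen as follows.
\begin{itemize}
\item For $K_1\le\nu<\infty$, take $r_m=2^{-m/(\nu+1/2+2\epsilon)}$. Then $\|V_m\|_{\C^\nu}\le Cr_m^\epsilon$.
\item For $\nu=\infty$, take $\epsilon=1/8$ and $r_m^{-1}=\max\big(m^8,\omega(2^{m+1})^4\big)$. Then $\|V_m\|_{\C^k}\le2^{-m+o(m)}$ for every $k$.
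\end{itemize}
In both cases $V=\sum_mV_m$ converges in $\C^\nu$, uniformly in the coefficients. Its law is therefore a compactly supported probability measure. For large $m$ we have $r_m^{-\epsilon}\ge m$, and (\ref{eq:par}) holds for all $\lambda\in[2^m,2^{m+1}]$.

Fix any $v_0\in\C^\nu(X,\mathbb R)$ and put $v=v_0+V$. We show that the required estimate holds almost surely on the event $v\in\mathcal V^\nu$. By countability, it suffices to consider the event $\varsigma_T+v\ge4/C_0$, for a fixed large integer $C_0$.

Let $\eta_1,\eta_2,\dots$ be a real orthonormal basis of eigenfunctions of the Laplacian of $X$, and set
$$
\widetilde\eta_l=\eta_l/\|\eta_l\|_{\C^K},\qquad y_m=r_m^{d/2-\epsilon}.
$$
Consider all pairs $(\lambda,b)$ such that $\lambda\in[2^m,2^{m+1}]\cap2^{-m}\mathbb Z$, and either $b=0$ or $b=\pm y_m\widetilde\eta_l$ with $l\le2^m$. There are $O(8^m)$ of them. For large $m$, on our event, $S_0=T_{v-V_m}+M_b$ is admissible for $C_0/2$. Since $S_0$ is independent of $V_m$, we may condition on it and apply Lemma \ref{lem:conc}. Each pair then fails with probability at most $2\exp(-cm^2)$. By the Borel--Cantelli lemma, almost surely on our event,
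\begin{equation}\label{eq:F}
|F(T_v+M_b,\lambda)|\le Cy_m^2\,\lambda^d
\end{equation}
for all large $m$ and all these pairs. By (\ref{eq:window}), $F$ is Lipschitz in $\lambda$ with constant $O(\lambda^d)$. Hence (\ref{eq:F}) extends to all $\lambda\in[2^m,2^{m+1}]$.

It remains to pass from Riesz means to the spectral function. Fix such a $\lambda$, and $\phi=\widetilde\eta_l$ with $l\le2^m$. For $|y|\le1$ set
$$
\Xi(y)=\tr\,(\lambda-T_v-yM_\phi)_+.
$$
This is the maximum of $\tr\big(E\,(\lambda-T_v-yM_\phi)\big)$ over all finite rank orthogonal projectors $E$ with range in $H^1$. Taking for $E$ the spectral projector of $T_v$ for $(-\infty,\lambda]$, we get
\begin{equation}\label{eq:convex}
\Xi(y)-\Xi(0)\ge-y\int_X\phi(x)\,\mathcal T(\lambda,x)\,d\mu_X(x),
\end{equation}
where $\mathcal T$ is the spectral function of $T_v$.

The smoothed Riesz mean $\Xi(y)-F(T_v+yM_\phi,\lambda)$ has derivative
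$$
-\tr\big(M_\phi\,G(\lambda-T_v-yM_\phi)\big).
$$
Replacing $T_v$ by $T_v+yM_\phi$ leaves $a_0$ unchanged and changes $a_1$ by $O(|y|)$. By (\ref{eq:G}), this derivative is $-W_\phi(\lambda)+O(|y|\lambda^d+\lambda^{d-1/2})$, where $W_\phi$ refers to $T_v$. We have $y_m\ge\lambda^{-1/2}$. So for $y=\pm y_m$, (\ref{eq:F}) gives
$$
\Xi(y)-\Xi(0)=-y\,W_\phi(\lambda)+O\big(y_m^2\lambda^d\big).
$$
Inserting this in (\ref{eq:convex}) with both signs of $y$, we obtain
$$
\Big|\int_X\widetilde\eta_l\;\mathcal R_{T_v}(\lambda,\cdot)\,d\mu_X\Big|\le Cy_m\lambda^d\qquad(l\le2^m).
$$
For $l>2^m$, the trivial bound $C\lambda^{d+1}$ is at most $Cl^2y_m\lambda^d$.

The norms $\|\eta_l\|_{\C^K}$ grow polynomially in $l$, while $|\langle\phi,\eta_l\rangle|\le Cl^{-\nu_0/n}\|\phi\|_{\C^{\nu_0}}$ for any $\phi\in\C^{\nu_0}$. Fix $\nu_0\ge K_1$ large enough in terms of $K$ and $n$. Summing over $l$, we get
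$$
\Big|\int_X\phi\;\mathcal R_{T_v}(\lambda,\cdot)\,d\mu_X\Big|\le C\,r_m^{d/2-\epsilon}\,\lambda^d\,\|\phi\|_{\C^{\nu_0}}\qquad\big(2^m\le\lambda\le2^{m+1}\big)
$$
for all large $m$. The remaining bounded range of $\lambda$ only affects $C$.

If $\nu=\infty$, then $r_m^{d/2-\epsilon}\le r_m^{1/4}\le1/\omega(\lambda)$. If $\nu<\infty$, we have saved the power
$$
\delta=\frac{d/2-\epsilon}{\nu+1/2+2\epsilon},
$$
which tends to $d/(2\nu+1)$ as $\epsilon\to0$.

The set of $v\in\mathcal V^\nu$ where such an estimate fails is Borel. Indeed, the estimate can be tested on countably many $\lambda$ and $\phi$, and $\int\phi\,\mathcal T(\lambda,\cdot)\,d\mu_X$ is a pointwise limit of continuous functions of $v$. Since $v_0$ was arbitrary, the law of $V$ vanishes on every translate of this set, which is therefore shy. For finite $\nu$, we conclude by taking the union of these shy sets over a sequence $\epsilon\to0$.
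\QED

\section{Proof of Corollary \ref{cor}}

In the coordinates $(x,r)\mapsto(x,r\alpha_x)$, the symplectic form of $\Sigma$ is $d(r\alpha)$, and its volume form is $2^{d+1}\pi\,r^d\,dr\,d\mu_X$. Hence, as in \cite{p1},
$$
\mathrm{vol}(\Sigma_1)=\frac{2^{d+1}\pi}{d+1}\int_X\varsigma_{T_v}^{-(d+1)}\,d\mu_X=(2\pi)^{d+1}\int_Xa_0\,d\mu_X.
$$
The statements on $N_{T_v}$ are thus the case $\phi=1$ of Theorem \ref{thm:main}.

For the last statement, put $\theta=\omega(\lambda)^{-(n+1)}$. Given $B$, choose $0\le\phi\le1$ equal to $1$ on $B$ and supported in its $\theta$-neighborhood, with $\|\phi\|_{\C^{\nu_0}}\le C\theta^{-\nu_0}$. Since $v$ is smooth, the uniform bound in Theorem \ref{thm:point} shows that replacing the indicator of $B$ by $\phi$ costs $O(\theta\lambda^d)$. We apply the second part of Theorem \ref{thm:main} with $\omega^{(n+1)(\nu_0+1)}$ in place of $\omega$. This gives
$$
\int_B\mathcal R_{T_v}(\lambda,x)\,d\mu_X(x)=O\big(\theta\lambda^d\big).
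$$
As $\mu_X(B)\ge c\,\omega(\lambda)^{-n}$, the statement follows.
\QED

\end{document}
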